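# Existence of Integrable Nonlocal Reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conjecture of Gürses and Pekcan that a system with a standard reduction also has a nonlocal reduction of Ablowitz–Musslimani type. We consider phase-invariant two-component polynomial systems of nonlinear Schrödinger (NLS) type, of arbitrary order and with arbitrary polynomial dispersion. We prove that one higher symmetry forces the reduction $r(t,x)=kq(-t,-x)$, with exactly two families of exceptions: linearizable Eckhaus systems and modified Sasa–Satsuma systems. We then list all counterexamples to the conjecture in this class. One of them is a third order system with a Lax pair. Thus the conjecture is false, but it holds for every integrable system of the class that admits $r=k\bar q$ and is not an Eckhaus system.

## 1 Introduction

Since the work of Ablowitz and Musslimani [1, 2], nonlocal reductions have been found for many integrable systems, including the Fordy–Kulish, super AKNS and Hirota systems [3, 4]. They have been traced to discrete scaling symmetries [5], to complex changes of coordinates [6], and to involutions of four-dimensional Chern–Simons theory [7]. Each of these works starts from a given system or Lax pair. Here we ask whether integrability itself produces a nonlocal reduction.

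Consider an evolution system
$$q_t=F[q,r],\qquad r_t=G[q,r],\tag{1}$$
where the brackets denote dependence on $q$, $r$ and their $x$-derivatives. Its standard reductions are
$$r=kq\qquad\text{or}\qquad r=k\bar q,\tag{2}$$
and its nonlocal reductions are
$$r(t,x)=kq(\mu_1t,\mu_2x)\qquad\text{or}\qquad r(t,x)=k\bar q(\mu_1t,\mu_2x).\tag{3}$$
Here $k\ne0$ is a constant, $\mu_1^2=\mu_2^2=1$ and $(\mu_1,\mu_2)\neq(1,1)$. A system admits a reduction if the substitution turns its second equation into the first one, reflected and conjugated as appropriate.

Gürses and Pekcan [3] found such reductions for the NLS, modified Korteweg–de Vries (mKdV), Fordy–Kulish and super systems. They conjectured that a standard reduction is always accompanied by a nonlocal one. We know of no later work that decides this. If both reductions must involve conjugation, the coefficient conditions in [4] already exclude the Hirota system. We therefore take the weakest reading, in which any reduction (3) with any complex $k\neq 0$ is allowed.

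For systems of NLS type, defined in Section 2, we answer the question completely. Theorem 5.1 shows that one higher symmetry implies the reduction $r=kq(-t,-x)$, apart from two explicit families. No Lax pair, conservation law or homogeneity is assumed, and the orders of the system and of the symmetry are arbitrary. Theorem 6.1 lists all counterexamples to the conjecture in this class. One of them is
$$\begin{aligned}q_t&=q_{xxx}-3qrq_{xx}-3rq_x^2+12qq_xr_x+6q^2r_{xx}+3q^2r^2q_x,\\ r_t&=r_{xxx}+3qrr_{xx}+9qr_x^2+3q^2r^2r_x.\end{aligned}\tag{4}$$

The closest classification results for two-component systems give lists at fixed low orders [8, 9, 10]. We use the symbolic method in the form developed by Sanders and Wang [11]. The proof has three steps.

**(i)** Find the common resonances of two arbitrary polynomial dispersion laws, and deduce that the linear and cubic terms determine the system.

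**(ii)** Derive a classical Yang–Baxter equation for the resonant cubic terms.

**(iii)** Find its solutions that are not invariant under space-time reversal, and identify the corresponding systems.

## 2 Systems of NLS Type

Let $D=\partial_x$, and let $F,G$ be differential polynomials with constant complex coefficients. We say that $K=(F,G)$ is of *NLS type*, of order $n\ge2$, if the following hold.

- **(C1)** It is phase invariant, that is, invariant under $(q,r)\to(cq,r/c)$ for all $c\ne0$.
- **(C2)** Its linear part is $L_\omega=(\omega(D)q,\,-\omega(-D)r)$, where $\omega$ is a polynomial of degree $n$.
- **(C3)** Each nonlinear monomial contains at most $n-1$ derivatives in total.

We call $K$ *integrable* if it commutes with a flow $S$ that satisfies (C1) and has linear part $L_\Omega$, where $1,z,\omega(z),\Omega(z)$ are linearly independent. The class contains all combinations of AKNS flows of order at least two, the derivative NLS systems and the Sasa–Satsuma system.

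### 2.1 Consistency conditions

Let $F^{\mu_2}$ be $F$ with $D$ replaced by $\mu_2D$. A bar over a polynomial or rational function conjugates its coefficients. The derivatives of $q$ at two different points are independent variables, and so are those of $q$ and $\bar q$. Hence, by (C1), the two reductions (3) are consistent exactly when, respectively,
$$G[q,r]=\mu_1F^{\mu_2}[r,q],\qquad G[q,r]=\mu_1\bar F^{\mu_2}[r,\rho q],\quad\rho=\bar k/k.\tag{5}$$
The second condition also covers $r=k\bar q$. The reduction $r=kq$ is consistent exactly when $F[q,q]=G[q,q]$.

The *mirror image* $\tilde K$ is the system satisfied by $(r(-t,-x),q(-t,-x))$:
$$\tilde F[q,r]=-G^{-}[r,q],\qquad\tilde G[q,r]=-F^{-}[r,q].$$
It has the same dispersion $\omega$, and it commutes with $\tilde S$. By (5), $K$ admits $r=kq(-t,-x)$ if and only if $K=\tilde K$.

We call two systems *equivalent* if they are related by mirror images, rescalings of $r$, and Galilean substitutions
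$$(q,r)\to(e^{\kappa x+\nu t}q,\ e^{-\kappa x-\nu t}r),\qquad\kappa,\nu\in\mathbb C.\tag{6}$$
The substitution (6) changes $\omega(z)$ into $\omega(z-\kappa)+\nu$. Equivalence preserves (C1)–(C3), integrability, and the property $K=\tilde K$.

### 2.2 Symbols

Write $(q,r)=qe_++re_-$, and let $K_j$ be the part of $K$ of degree $j$. By (C1) only odd $j$ occur. The *symbol* of $K_j$ on the modes $v_ie^{\xi_ix}$, $i=1,\dots,j$, is the coefficient of $c_1\cdots c_je^{(\xi_1+\dots+\xi_j)x}$ in $K[\sum c_iv_ie^{\xi_ix}]$. It is polynomial in the $\xi_i$ and determines $K_j$.

Under $L_\omega$ the mode $e_\pm e^{\xi x}$ has frequency $\pm\omega(z)$, where $z=\pm\xi$. Put $[K,S]=K'[S]-S'[K]$. The operator $[L_\omega,\cdot\,]$ multiplies a symbol by $\Gamma_\omega$, the output frequency minus the sum of the input frequencies. In degree $2m+1$, for either component,
$$\Gamma_\omega=\sum_{i=1}^{2m+2}\epsilon_i\,\omega(z_i)\quad\text{on the hyperplane}\quad\sum_{i=1}^{2m+2}\epsilon_iz_i=0,\tag{7}$$
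where half of the signs $\epsilon_i=\pm1$ are positive. For $m\ge1$ this polynomial has degree exactly $n$. The condition $[K,S]=0$ reads
$$\Gamma_\omega S_j-\Gamma_\Omega K_j+\sum_{3\le i\le j-2}[K_i,S_{j+1-i}]=0.\tag{8}$$

Let $F_3(\xi_1,\xi_2,\xi_3)$ be the cubic symbol of $F$, with $\xi_1,\xi_2$ attached to $q$ and $\xi_3$ to $r$. Define
$$\Phi=F_3/\Gamma_\omega,\qquad\tilde\Phi=\tilde F_3/\Gamma_\omega.$$
By (8) with $j=3$, commuting flows have the same $\Phi$ and the same $\tilde\Phi$. The second condition in (5) implies
$$\omega(z)=-\mu_1\bar\omega(-\mu_2z),\qquad\tilde\Phi(\boldsymbol\xi)=\rho\,\bar\Phi(-\mu_2\boldsymbol\xi).\tag{9}$$
The first condition in (5) implies (9) without bars and with $\rho=1$.

## 3 Eckhaus and Modified Sasa–Satsuma Systems

### 3.1 Eckhaus systems

These systems arise from the substitution of Kundu [12] and of Calogero and De Lillo [13]. Let $J_\omega$ be the bilinear differential expression with $DJ_\omega=\phi\,\omega(D)\psi-\psi\,\omega(-D)\phi$. Consider the flows
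$$\psi_t=\omega(D)\psi,\qquad\phi_t=-\omega(-D)\phi,\qquad\Theta_t=J_\omega,\quad\text{where }\Theta_x=\psi\phi.$$
Any two of them commute, since their commutator on $\Theta$ is a bilinear expression annihilated by $D$. Fix $\alpha,\beta\in\mathbb C$, define $\theta$ by $d\Theta=e^{(\alpha+\beta)\theta}d\theta$, and put
$$\psi=qe^{\alpha\theta},\qquad\phi=re^{\beta\theta},\qquad\text{so that }\theta_x=qr.\tag{10}$$
We obtain the commuting systems
$$E(\omega,\alpha,\beta):\qquad\begin{aligned}q_t&=\omega(D+\alpha qr)q-\alpha q\hat J_\omega,\\ r_t&=-\omega(-D-\beta qr)r-\beta r\hat J_\omega.\end{aligned}$$
Here $\hat J_\omega$ is $J_\omega$ with $D^j\psi$ and $D^j\phi$ replaced by $(D+\alpha qr)^jq$ and $(D+\beta qr)^jr$. These systems are of NLS type, and the family is closed under equivalence.

The substitution (10) adds to the first equation the cubic terms $\alpha[\omega(D)(q\theta)-\theta\omega(D)q-qJ_\omega]$. Their symbol is $\alpha\Gamma_\omega\Phi_0$, where
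$$\Phi_0=\frac1{\xi_1+\xi_3}+\frac1{\xi_2+\xi_3}.$$
The mirror image reverses the sign of $\theta$. So (10) adds $\alpha\Phi_0$ to $\Phi$ and $-\beta\Phi_0$ to $\tilde\Phi$. In particular, $E(\omega,\alpha,\beta)$ has
$$\Phi=\alpha\Phi_0,\qquad\tilde\Phi=-\beta\Phi_0.\tag{11}$$

### 3.2 Modified Sasa–Satsuma systems

We begin with the spectral problem of Sasa and Satsuma [14],
$$\Psi_x=U\Psi,\qquad U=\lambda\Lambda+P,\qquad\Lambda=\mathrm{diag}(1,0,0),\qquad P=\begin{pmatrix}0&-Q&-2R\\2R&0&0\\Q&0&0\end{pmatrix}.$$
Give $P$ and $D$ weight 1. The following facts are standard for a general block off-diagonal $P$ [15, 16]. There is a unique series $W=\Lambda+\sum_{j\ge1}W_j\lambda^{-j}$ with $W_x=[U,W]$ and with $W_j$ a differential polynomial of weight $j$. The flows
$$P_{t_n}=W_{n,x}-[P,W_n]=[\Lambda,W_{n+1}]$$
commute, and so do the operators $\partial_{t_n}-(\lambda^nW)_+$. The linear part of $W_n$ is $D^{n-1}P$.

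With respect to the quadratic form $\psi_0^2+2\psi_1\psi_2$, the matrix $\Lambda$ is symmetric and our $P$ is skew. By uniqueness, the adjoint of $W(\lambda)$ is $W(-\lambda)$. Thus $W_n\in so(3)$ for odd $n$, and the odd flows preserve the form of $P$.

At $\lambda=0$ we use the isomorphism $so(3)\cong sl(2)$ given by $\Psi=(fg,f^2,-g^2/2)^T$. The odd flows then extend to commuting flows on $(Q,R,f,g)$:
$$f_x=Rg,\quad g_x=-Qf,\qquad f_{t_n}=u_nf+v_ng,\quad g_{t_n}=w_nf-u_ng.\tag{12}$$
Here $u_n,v_n,w_n$ are differential polynomials in $Q,R$ of weight $n$, and the linear part of $v_n$ is $D^{n-1}R$. All these equations are invariant under $(Q,R,f,g)\to(cQ,R/c,f/c,g)$.

For $\gamma\in\mathbb C$ put $q=Qg^{\gamma-1}$ and $r=fg^{-\gamma}$. Then
$$g_x=-qr\,g,\qquad Q=qg^{1-\gamma},\qquad R=(r_x-\gamma qr^2)g^{\gamma-1}.\tag{13}$$
By the invariance just noted, all powers of $g$ cancel in $q_{t_n}$ and $r_{t_n}$. So we obtain commuting, phase-invariant polynomial flows on $(q,r)$ with linear parts $L_{z^n}$. Since $q$ has weight 1 and $r$ has weight 0, a monomial of degree $2m+1$ contains $n-m$ derivatives. This gives (C3).

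For an odd polynomial $\omega=\sum c_nz^n$ of degree at least 3, we denote the flow $\sum c_n\partial_{t_n}$ by $M(\omega,\gamma)$. It is an integrable system of NLS type.

**Example 1.** For $n=3$ we have $Q_t=Q_{xxx}+18QRQ_x+6Q^2R_x$, the same equation with $Q\leftrightarrow R$, and
$$u_3=QR_x-RQ_x,\qquad v_3=R_{xx}+8QR^2,\qquad w_3=-Q_{xx}-8Q^2R.$$
For $\gamma=0$, equations (12) and (13) give
$$-g_t/g=qr_{xx}-q_xr_x+rq_{xx}+9q^2rr_x-3qr^2q_x+q^3r^3.$$
Then $q_t=Q_t/g-qg_t/g$ and $r_t=u_3r+v_3g$ are exactly (4). So (4) is $M(z^3,0)$, and it has symmetries of every odd order. The gauge transformation by $\mathrm{diag}(1,g,g^{-1})$ makes its Lax pair local, with spatial part
$$\begin{pmatrix}\lambda&-q&-2r_x\\2r_x&-qr&0\\q&0&qr\end{pmatrix}.$$

Let $\Pi=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$, so that $\Gamma_{z^3}=3\Pi$. For $\gamma=0$ we read $\Phi$ and $\tilde\Phi$ from (4). A general $\gamma$ is reached by (10) with $\alpha=-\beta=\gamma$ and $\theta=-\ln g$. Hence every $M(\omega,\gamma)$ has
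$$\Phi=\gamma\Phi_0+\frac{4\xi_3(\xi_1+\xi_2+\xi_3)-(\xi_1+\xi_2)^2}{\Pi},\qquad\tilde\Phi=\gamma\Phi_0-\frac{\xi_1^2+6\xi_1\xi_2+\xi_2^2}{\Pi}.\tag{14}$$

## 4 Resonances and the Yang–Baxter Equation

In this section $1,z,\omega,\Omega$ are linearly independent, and $p(z)=(\omega'(z),\Omega'(z))$. The curve $p$ is not contained in a line. The first lemma concerns degenerate dispersion laws in the sense of Zakharov and Schulman [17].

**Lemma 4.1.** *For $m\ge2$ the polynomials $\Gamma_\omega$ and $\Gamma_\Omega$ in (7) are coprime. For $m=1$, in the first component, their greatest common divisor is $(\xi_1+\xi_3)(\xi_2+\xi_3)$, unless $p(c-z)=p(z)$ for some constant $c$. In that case it is $(\xi_1+\xi_3)(\xi_2+\xi_3)(\xi_1+\xi_2-c)$.*

*Proof.* Taking linear combinations, we may assume $\deg\Omega>\deg\omega\ge2$. Let $Z$ be the zero set of a common irreducible factor, so that $\dim Z=2m$. Its tangent spaces lie in the kernel of the $3\times(2m+2)$ matrix with columns $\epsilon_i(1,p(z_i))^T$. This matrix therefore has rank at most 2, and the points $p(z_i)$ are collinear. Lines depend on two parameters, and each line contains $p(z)$ for only finitely many $z$. Thus $\dim Z\le2$, which settles the case $m\geq2$.

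Let $m=1$, with $(z_1,z_2,z_3)=(\xi_1,\xi_2,-\xi_3)$ and $z_1+z_2=z_3+z_4$. Rank 1 would mean that all $\omega'(z_i)$ are equal, which defines a set of dimension at most 1. So at a generic point of $Z$ the tangent plane equals the kernel.

Suppose that $p(z_i)=p(z_j)$ on $Z$ for some $i\ne j$. Then the constant vector $\epsilon_i\partial_{z_i}-\epsilon_j\partial_{z_j}$ is tangent to $Z$, so $p(z_i+\epsilon_is)=p(z_j-\epsilon_js)$ for all $s$. If $\epsilon_i=-\epsilon_j$, then $z_i=z_j$, because a nonconstant polynomial has no period. If $\epsilon_i=\epsilon_j$, then $p(c-z)=p(z)$ with $c=z_i+z_j$, and $c$ is unique for the same reason. So $Z$ is one of the stated planes.

Suppose instead that the four points $p(z_i)$ are generically distinct. The second and fourth columns are then independent, so the projection of $Z$ to $(z_1,z_3)$ has dense image. Choose $z_0$ such that $\omega''(z_0)\neq0$ and $p(z_0)$ is a smooth point, and not a flex, of the algebraic curve $p(\mathbb C)$. Take generic points of $Z$ with $z_1,z_3\to z_0$.

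The lines through the $p(z_i)$ tend to the tangent at $p(z_0)$, which has finite slope. So $z_2,z_4$ are roots of $\Omega'-c_1\omega'-c_0$ with bounded $c_0,c_1$, and they stay bounded. Along a subsequence both tend to one point $z_*$. Divide
$$\omega(z_1)-\omega(z_3)=\omega(z_4)-\omega(z_2)$$
and the same relation for $\Omega$ by $z_1-z_3=z_4-z_2$. In the limit we get $p(z_*)=p(z_0)$. Hence four distinct collinear points of the curve tend to $p(z_0)$. This is impossible, since the tangent meets the curve there with multiplicity 2.

Conversely, both polynomials vanish on the stated planes. On each plane a transverse derivative of $\Gamma_\omega$ is a difference of values of $\omega'$ at two independent variables. So the factors are simple. ∎

The next lemma is a uniqueness argument of the kind used in [11].

**Lemma 4.2.** *Let two systems of NLS type have the same linear and cubic terms. Let each have a phase-invariant symmetry with linear part $L_\Omega$. Then the systems coincide, and so do these symmetries.*

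*Proof.* By (8), the symmetries have the same cubic terms. Suppose that everything agrees below degree $j\ge5$. The differences in degree $j$ satisfy $\Gamma_\omega\,\delta S_j=\Gamma_\Omega\,\delta K_j$. By Lemma 4.1, $\Gamma_\omega$ divides $\delta K_j$, which has degree less than $n$ by (C3). Hence $\delta K_j=0$, and then $\delta S_j=0$. ∎

Now let $K$ be integrable, with symmetry $S$. If $p(c-z)=p(z)$ for some $c$, we apply (6) and add to $S$ a multiple of the phase flow $(q,-r)$, so that $\omega$ and $\Omega$ become odd. We call this the *odd case*, and the remaining case *generic*.

In both cases, $F_3/\Gamma_\omega$ is also a fraction with denominator $\Gamma_\Omega$. So Lemma 4.1 gives $\Phi=\mathcal N/\Pi$, where $\mathcal N$ is a polynomial symmetric in $\xi_1,\xi_2$. By (C3), $\deg\mathcal N\le2$. The residues of $\Phi$ are
$$a(\xi,\eta)=\frac{\mathcal N(\xi,\eta,-\eta)}{\xi^2-\eta^2},\qquad b(\xi,\eta)=\frac{\mathcal N(\eta,-\eta,\xi)}{\xi^2-\eta^2}.\tag{15}$$
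They determine $\Phi$, because a quadratic polynomial vanishing on three planes is zero. The function $b$ is even in $\eta$. Define $\tilde a,\tilde b$ from $\tilde\Phi$ in the same way, and put $d=a-\tilde a$. In the generic case $b=\tilde b=0$.

**Lemma 4.3.** *In both cases,*
$$a(\xi,\eta)\,d(\eta,\zeta)=a(\xi,\zeta)\,d(\zeta,\eta).\tag{16}$$
*In the odd case, moreover,*
$$b(\xi,\eta)\big[a(\eta,\zeta)+a(-\eta,\zeta)-a(\xi,\zeta)-\tilde a(-\xi,\zeta)\big]=b(\xi,\zeta)\,b(-\zeta,\eta),\tag{17}$$
$$b(\xi,\eta)\tilde b(-\xi,\zeta)+\sum_\pm\big[\tilde b(\pm\eta,\zeta)\,a(\xi,\pm\eta)+b(\pm\zeta,\eta)\,a(\xi,\pm\zeta)\big]=0.\tag{18}$$
*The mirror identities, with $(a,b)\leftrightarrow(\tilde a,\tilde b)$, also hold.*

*Proof.* Consider first the odd case. Let $Y$ be a pair of modes $we^{\eta x},w'e^{-\eta x}$. Cancelling the vanishing factor of $\Gamma_\omega$ against the pole of $\Phi$ or $\tilde\Phi$, we get
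$$K_3(ve^{\xi x},Y)=(\omega'(\xi)-\omega'(\eta))\,T_Y(\xi)v.\tag{19}$$
The same formula holds for $S_3$ with $\Omega$ in place of $\omega$. The matrix $T_Y$ is bilinear in $w,w'$. On the basis vectors it is
$$T^{+-}=\begin{pmatrix}a(\xi,\eta)&0\\0&-\tilde a(-\xi,\eta)\end{pmatrix},\quad T^{++}=\begin{pmatrix}0&b(\xi,\eta)\\0&0\end{pmatrix},\quad T^{--}=\begin{pmatrix}0&0\\-\tilde b(-\xi,\eta)&0\end{pmatrix},$$
and $T^{-+}$ is $T^{+-}$ with $\eta\to-\eta$.

Let $Z$ be a second pair, with exponents $\pm\zeta$. Evaluate (8) with $j=5$ on $ve^{\xi x}$, $Y$ and $Z$, for generic $\xi,\eta,\zeta$. Both $\Gamma_\omega$ and $\Gamma_\Omega$ vanish there, so
$$\sum_I\big[K_3(S_3(I),I^c)-S_3(K_3(I),I^c)\big]=0,$$
where $I$ runs over the ten triples of modes.

Four triples contain neither $Y$ nor $Z$. No pole is met in these terms, and each has the factor $\Gamma_\omega^{\rm out}\Gamma_\Omega^{\rm in}-\Gamma_\Omega^{\rm out}\Gamma_\omega^{\rm in}$, formed from the outer and inner cubic symbols. This factor vanishes, because $\Gamma^{\rm out}+\Gamma^{\rm in}=0$ for both dispersion laws.

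For the other six triples we use (19). Put
$$\Delta=\det\big(p(\xi)-p(\zeta),\,p(\xi)-p(\eta)\big)\not\equiv0,\qquad Z\cdot Y=T_Z(\eta)w\otimes w'+w\otimes T_Z(-\eta)w'.$$
The two triples containing $ve^{\xi x}$ contribute $\Delta[T_Z,T_Y]v$. The two consisting of $Z$ and one mode of $Y$ contribute $-\Delta T_{Z\cdot Y}v$. The last two contribute $\Delta T_{Y\cdot Z}v$. We obtain the Yang–Baxter equation
$$[T_Z(\xi),T_Y(\xi)]=T_{Z\cdot Y}(\xi)-T_{Y\cdot Z}(\xi).$$
The choices $(Y,Z)=(+-,+-)$, $(++,+-)$ and $(++,--)$ give (16), (17) and (18), in the matrix entries $11$, $12$ and $11$ respectively.

In the generic case, (19) still holds for pairs of type $+-$, with $\omega'(-\xi)$ in place of $\omega'(\xi)$ when $v=e_-$. The same computation with $v=e_+$ and two such pairs gives (16). The mirror identities follow by applying the result to $\tilde K$ and $\tilde S$. ∎

## 5 Nonlocal Equations of NLS Type

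**Theorem 5.1.** *Let $K$ be an integrable system of NLS type. Exactly one of the following holds.*

1. *$K$ and its symmetry $S$ admit the reduction $r(t,x)=kq(-t,-x)$ for every $k\ne0$.*
2. *$K=E(\omega,\alpha,\beta)$ with $\alpha+\beta\ne0$.*
3. *$K$ is equivalent to a system $M(\omega,\gamma)$.*

*Proof.* The alternatives are invariant under equivalence. By (11) and (14) they are distinguished by the poles of $\Phi-\tilde\Phi$, so they exclude each other. We normalize $K$ as in Section 4.

We shall use the following observation. If one of the functions (15) is a product of a function of $\xi$ and a function of $\eta$, then it has no pole on $\xi=\pm\eta$. Since $\deg\mathcal N\le2$, it is then constant.

*Case 1: $d\ne0$.* Fix a generic $\zeta$ in (16) and in its mirror identity. By the observation, $a=\alpha$ and $\tilde a=-\beta$ are constants, with $d=\alpha+\beta\ne0$.

In the odd case, (17) becomes $d\,b(\xi,\eta)=b(\xi,\zeta)b(-\zeta,\eta)$. So $b$ is constant, and likewise $\tilde b$. Then (18) and its mirror identity read
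$$b\tilde b+2\alpha(b+\tilde b)=0,\qquad b\tilde b-2\beta(b+\tilde b)=0.$$
Hence $b=\tilde b=0$, as in the generic case. Thus $\Phi$ and $\tilde\Phi$ are given by (11). Lemma 4.2, applied with the symmetry $E(\Omega,\alpha,\beta)$, gives $K=E(\omega,\alpha,\beta)$.

*Case 2: $d=0$ and $b=\tilde b$.* Then $\Phi=\tilde\Phi$, so $K_3=\tilde K_3$. Lemma 4.2 gives $K=\tilde K$ and $S=\tilde S$. This is alternative 1.

*Case 3: $d=0$ and $b\neq\tilde b$.* We are in the odd case. Passing to $\tilde K$ if necessary, assume $b\ne0$. Put $B=(\xi^2-\eta^2)b$ and $\tilde B=(\xi^2-\eta^2)\tilde b$. Since $\deg\mathcal N\le2$, there are a constant $s_0$ and a polynomial $h$ with
$$a(\xi,\zeta)+a(-\xi,\zeta)=s_0-\frac{h(-\zeta)}{\xi^2-\zeta^2}.\tag{20}$$
Equation (17) becomes
$$B(\xi,\eta)\,h(-\zeta)=B(\xi,\zeta)\,B(-\zeta,\eta).$$
So $h\neq0$ and $B=B_1(\xi)B_2(\eta)$, with $B_2$ even and $h=B_1B_2$. As $\deg B\le2$, one of the two factors is constant. Therefore $B=h(\xi)$ or $B=h(\eta)$.

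Suppose that $\tilde b=0$. Then (18) gives $\sum_\pm B_1(\pm\zeta)a(\xi,\pm\zeta)=0$. Add the same equation with $\xi\to-\xi$, and use (20). The coefficient of $(\xi^2-\zeta^2)^{-1}$ gives $B_1(\zeta)B_1(-\zeta)B_2(\zeta)=0$, which is a contradiction.

So $\tilde b\ne0$. Since $\tilde a=a$, the mirror of (17) gives $\tilde B=h(\xi)$ or $\tilde B=h(\eta)$, with the same $h$. As $B\ne\tilde B$, we may assume, passing again to $\tilde K$ if necessary, that
$$B=h(\xi),\qquad\tilde B=h(\eta).$$
In particular $h$ is even. By (20),
$$\mathcal N(\xi,\eta,-\eta)=\tfrac12s_0(\xi^2-\eta^2)-\tfrac12h(\eta)+\xi(c_0+c_1\eta)$$
for some constants $c_0,c_1$. At $\eta=-\xi$ the left side equals $B(\xi,\xi)=h(\xi)$. Thus $\frac32h(\xi)=c_0\xi-c_1\xi^2$, and $c_0=0$ because $h$ is even.

Rescaling $r$ multiplies all cubic terms by one constant, so we may take $h=4\xi^2$ and $c_1=-6$. With $\gamma=1+s_0/2$ we obtain
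$$a=\tilde a=\gamma-\frac{\xi^2+6\xi\eta+\eta^2}{\xi^2-\eta^2},\qquad b=\frac{4\xi^2}{\xi^2-\eta^2},\qquad\tilde b=\frac{4\eta^2}{\xi^2-\eta^2}.$$
These are the residues of (14). Since $\Omega$ is odd, $M(\Omega,\gamma)$ is defined, and Lemma 4.2 gives $K=M(\omega,\gamma)$. ∎

Without (C3), the conclusion survives in a formal sense for systems whose cubic terms shift the frequency of a plane wave.

**Proposition 5.2.** *Let $K,S$ be commuting formal series of differential polynomials that satisfy (C1) and have linear parts $L_\omega,L_\Omega$, with $1,z,\omega,\Omega$ linearly independent. Assume the generic case, which always holds for even $n$, and assume $F_3(\xi,\xi,-\xi)\not\equiv0$. Then $K$ admits $r=kq(-t,-x)$ after a formal differential substitution whose linear part is the identity.*

*Proof.* The proof of (16) does not use (C3). By (19), $a$ has a pole on $\xi=\eta$, so (16) forces $d=0$. Hence $\Phi-\tilde\Phi$ is a polynomial.

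Suppose that $K-\tilde K$ and $S-\tilde S$ vanish below degree $j$. Then
$$K_j-\tilde K_j=[L_\omega,X],\qquad S_j-\tilde S_j=[L_\Omega,X]$$
for a phase-invariant differential polynomial $X$. For $j=3$ we have just shown this, and for $j\ge5$ it follows from (8) and Lemma 4.1. Taking mirror images reverses the sign of brackets, so $\tilde X=X$.

The substitution $(q,r)\to(q,r)+X/2$ subtracts $\frac12[L_\omega,X]$ from $K_j$ and adds it to $\tilde K_j$. It acts likewise on $S$, and it leaves lower degrees unchanged. So both differences now vanish in degree $j$, and we conclude by induction. ∎

## 6 Standard and Nonlocal Reductions of the Exceptional Systems

**Theorem 6.1.** *An integrable system of NLS type admits a standard reduction and no nonlocal reduction if and only if it is one of the following.*

- **(a)** *$E(\omega,\alpha,\beta)$, where $|\alpha|=|\beta|$, $\alpha+\beta\ne0$, $\bar\omega(-z)=-\omega(z)$, and $\omega$ is neither even nor odd.*
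- **(b)** *$E(\omega,\alpha,\alpha)$, where $\alpha\ne0$, $\omega$ is odd, and $\bar\omega\ne\pm\omega$.*
- **(c)** *$M(\omega,0)$ or its mirror image, up to a rescaling of $r$.*

*Moreover, every integrable system of NLS type that admits $r=k\bar q$ and is not an Eckhaus system admits $r=kq(-t,-x)$.*

*Proof.* By Theorem 5.1 we need only examine the two exceptional families. The reduction $r=kq$ requires that $\omega$ be odd. It also requires that $\Phi(\boldsymbol\xi)$ and $\tilde\Phi(-\boldsymbol\xi)$ have the same symmetrization in $\xi_1,\xi_2,\xi_3$. The symmetrization of $\Phi_0$ is not zero.

*1. Eckhaus systems with $\alpha+\beta\ne0$.* By (9) and (11), the reduction $r=k\bar q(\mu_1t,\mu_2x)$ requires
$$\omega(z)=-\mu_1\bar\omega(-\mu_2z),\qquad\beta=\mu_2\rho\bar\alpha.\tag{21}$$
These conditions are also sufficient. Indeed, by (10) the pair $(\bar r/\bar k,\,k\bar q)(\mu_1t,\mu_2x)$ solves the Eckhaus system with parameters $-\mu_1\bar\omega(-\mu_2z)$, $\mu_2\rho\bar\beta$, $\mu_2\rho\bar\alpha$. Under (21) this is the original system.

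For nonlocal reductions without conjugation we drop the bars and $\rho$ in (21). Since $\alpha+\beta\neq0$, only $r=kq(-t,x)$ is possible, and it requires $\omega$ even and $\alpha=\beta$. The reduction $r=kq$ holds exactly when $\omega$ is odd and $\alpha=\beta$.

Note that $\rho$ can be any number of modulus one. So a reduction $r=k\bar q$ exists exactly when $|\alpha|=|\beta|$ and $\bar\omega(-z)=-\omega(z)$. The first condition in (21) then becomes $\omega(z)=\mu_1\omega(\mu_2z)$. Hence a nonlocal reduction exists exactly when $\omega$ is even or odd. This gives (a).

If $r=kq$ holds, the first condition in (21) becomes $\omega=\mu_1\mu_2\bar\omega$. Hence a nonlocal reduction exists exactly when $\bar\omega=\pm\omega$. This gives (b).

*2. Systems equivalent to $M(\omega,\gamma)$.* Multiply $\Phi$ and $\tilde\Phi$ by $(\xi_1+\xi_3)(\xi_2+\xi_3)$. By (14) and (6), each product has the single polar plane $\xi_1+\xi_2=2\kappa$. Up to a common factor and their order, the residues there are
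$$4(\xi_3+\kappa)^2\qquad\text{and}\qquad(\xi_1-\xi_2)^2.$$
One of them depends on $\xi_3$ and the other does not. So (9) fails, with or without bars. These systems therefore admit neither a nonlocal reduction nor $r=k\bar q$. With Theorem 5.1, this proves the last assertion of the theorem.

For $r=kq$ the dispersion must be odd, which forces $\kappa=\nu=0$. Under $r=q$ both equations (4) become the Ibragimov–Shabat equation [18],
$$q_t=q_{xxx}+3q^2q_{xx}+9qq_x^2+3q^4q_x.\tag{22}$$
So the cubic condition holds for $\gamma=0$. By (14) it holds for no other $\gamma$.

It remains to show that every $M(\omega,0)$ admits $r=q$. Let $e[q]=G[q,q]-F[q,q]$ for this flow. It has no linear part. Along (4), the difference $y=r-q$ satisfies $y_t=\mathcal Ly+O(y^2)$, where $\mathcal L$ is $D^3$ plus terms of positive degree in $q$.

Commutativity of the two flows at $y=0$ gives $e'[q_t]=\mathcal Le$, with $q_t$ taken from (22). If $e\ne0$, its lowest part has some degree $j\ge3$. The symbol of that part is then annihilated by the nonzero polynomial $(\xi_1+\dots+\xi_j)^3-\sum\xi_i^3$, which is impossible. So $e=0$, and we obtain (c). ∎

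**Example 2.** For (4) the failure of the conjecture can be seen directly. The reduction $r=q$ gives (22). The first equation contains $q^2r_{xx}$, while the second does not contain $r^2q_{xx}$. So (5) cannot hold for any $k,\mu_1,\mu_2$.

**Example 3.** The system $E(iz^2,\alpha,\beta)$ is
$$q_t=i\big(q_{xx}+2\alpha q(qr)_x+\alpha\beta q^3r^2\big),\qquad r_t=-i\big(r_{xx}+2\beta r(qr)_x+\alpha\beta q^2r^3\big).$$
For $\alpha=\bar\beta=1+i$ it admits $r=\bar q$. Its only nonlocal reductions are $r=k\bar q(t,-x)$ with $k$ imaginary. So if $k$ is required to be real, the conjecture fails already at order two. If $k$ may be complex, $E(iz^2+z^3,1,1)$ is a counterexample of type (a).

## 7 Multi-Component and Super Integrable Systems

Now let $q^j,r^j$, $j=1,\dots,N$, be bosonic or fermionic variables. For scale-invariant systems, a standard reduction with conjugation always gives a nonlocal one, even without integrability. The idea appears through examples in [5, 6], and we record its general form.

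**Proposition 7.1.** *Let a polynomial system $q^j_t=F^j$, $r^j_t=G^j$ admit $r^j=k_j\bar q^j$. Give $D$ weight 1, and give $q^j$ and $r^j$ a real weight $w_j$. Suppose that each $F^j$ is homogeneous of weight $w_j+n$, with $n$ an integer. Then the system admits*
$$r^j(t,x)=k_je^{i\pi w_j}\,\bar q^j((-1)^nt,-x).$$

*Proof.* The consistency condition is $G^j[q,r]=\mu_1k_j(\bar F^j)^{\mu_2}[r/k,\bar kq]$, with the arguments taken componentwise. It holds for $\mu_1=\mu_2=1$. The new constants multiply the arguments of index $l$ by $e^{-i\pi w_l}$, and $\mu_2=-1$ multiplies $D$ by $e^{-i\pi}$. So the right side is multiplied by $(-1)^ne^{i\pi w_j}e^{-i\pi(w_j+n)}=1$. ∎

The system (4) is homogeneous, so there is no analogue of this proposition for $r=kq$. The next example shows that the reduction $r=kq(-t,-x)$ can also fail for a super system with a Lax pair and a standard reduction with conjugation.

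**Example 4.** The super AKNS system [19, 3] has fermionic variables $\varepsilon,\chi$ and bosonic equations
$$q_t=-\tfrac{a_2}2q_{xx}-\tfrac{ia_3}4q_{xxx}+2a_2\,q\chi\varepsilon+\cdots,\qquad r_t=\tfrac{a_2}2r_{xx}-\tfrac{ia_3}4r_{xxx}-2a_2\,r\chi\varepsilon+\cdots,$$
where the dots stand for other nonlinear monomials. Let $a_2,a_3$ be nonzero and imaginary. By [3], the $a_2$ part and the $a_3$ part both admit $r=\bar q$, $\chi=\bar\varepsilon$. Hence so does their sum.

The dispersion is neither even nor odd. So the linear condition in (9) leaves only $r=k_1q(-t,-x)$, $\chi=k_2\varepsilon(-t,-x)$. Under this substitution the first equation contributes $-2a_2r\varepsilon\chi=2a_2r\chi\varepsilon$ to $r_t$, which has the wrong sign. Thus this system has no nonlocal reduction of the form (3).

## 8 Concluding Remarks

We determined, at every order, which integrable systems of NLS type admit the reverse space-time reduction, and we found all counterexamples to the conjecture of Gürses and Pekcan in this class. The source of the nonlocal reduction is the higher symmetry. A standard reduction $r=k\bar q$ serves only to exclude the modified Sasa–Satsuma family.

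The classification is limited to two components and to conditions (C1)–(C3). The nonexistence statements concern the reductions (3) and their shifted versions [20], which have the same consistency conditions. They do not concern reductions that involve derivatives or explicit factors depending on $t$ and $x$. Systems without phase invariance may have three-wave resonances, and systems with more components lead to a larger Yang–Baxter equation. We leave the corresponding classifications open.
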